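\documentclass[onecolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\pd}{\partial}

\begin{document}

\title{The general singular Heisenberg spinor field and its interplay with Dirac fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correspondence between Heisenberg spinor fields and Lounesto's classes has been tabulated pointwise, and realized by solutions through the Inomata ansatz. Here the field equations are imposed without any ansatz. The general local analytic solution of the Heisenberg equation in the singular classes is derived. Apart from fields whose chiral parts have a constant ratio, it consists of three explicit families, generated by Kerr surfaces, by cones and by quadrics in twistor space. The pairs of classes that occur for massive Dirac fields are determined. Finally, neither a generic massive wave packet nor any singular one is a chiral rescaling of a Heisenberg field.
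\end{abstract}
\maketitle

\section{Introduction}

Lounesto's classification sorts spinors into three regular and three singular classes according to their bilinear covariants \cite{Lou}. It is algebraic, and it does not say which fields of a given class solve a given equation. For the flag-dipole class, even particular solutions of the Dirac equation are of current interest \cite{Fab}.

The same question arises for Heisenberg's non-linear equation \cite{Hei}. Novello obtained Dirac fields by rescaling the chiral parts of the Heisenberg fields that obey the Inomata condition \cite{Nov,IM}, and the classes reached in this way were studied in Refs.~\cite{BH,BRV}. Arcod\'ia, Bellini and da Rocha \cite{ABR} applied the rescaling to all of Lounesto's classes. They listed nine candidate Heisenberg classes, excluded one, and tabulated the correspondence. Their tables do not use the field equations, and they proposed the search for Dirac solutions in the other classes as a next step.

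The aim here is to classify the solutions themselves. Theorem~\ref{main} gives all singular analytic Heisenberg fields near generic points. Theorem~\ref{table} gives the exact correspondence of classes for massive Dirac fields. Theorems~\ref{generic} and \ref{packet} show that the rescaling misses generic Dirac wave packets and all singular ones.

Theorem~\ref{main} has several antecedents. The Majorana condition is known to switch off cubic spinor interactions \cite{CH}. The shear-free family below comes from the Kerr and Robinson theorems \cite{PR,Rob}; see also \cite{KR}. Kassandrov \cite{Kas} divided the solutions of the complex eikonal equation into two twistorial classes, and that dichotomy is the first step of our proof. For the scalar wave equation with real phase, Friedlander \cite{Fri} found that undistorted waves have Dupin cyclides as fronts, and Ward \cite{War} treated such waves with twistors. Our quadric family is a spinorial, complex-phase counterpart of these waves. To our knowledge, the complete list for spinor fields and the massive results are new.

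The paper is organized as follows. Sect.~\ref{II} recalls Lounesto's classes and the chiral rescalings. Sect.~\ref{III} derives the classification and its interplay with Dirac fields, and Sect.~\ref{IV} contains the conclusions. Two longer proofs are placed in the appendices.

\section{Lounesto's classification and chiral rescalings}\label{II}

Let $(t,x_1,x_2,x_3)$ be inertial coordinates on Minkowski spacetime. We use the chiral representation, with Pauli matrices $\vec\tau$ and $\gamma^5={\rm diag}(1,1,-1,-1)$. A spinor is encoded in two left-handed spinors $(\alpha,\beta)$ by
\begin{equation}
\psi_L=\alpha,\qquad \psi_R=\beta^c:=(\bar\beta_2,-\bar\beta_1).
\end{equation}
The covariants $\sigma=\bar\psi\psi$ and $\omega=i\bar\psi\gamma^5\psi$ satisfy
\begin{equation}
\sigma-i\omega=2\Delta,\qquad \Delta=\alpha_1\beta_2-\alpha_2\beta_1 .
\end{equation}
The currents $\mathbb J$ and $\mathbb K$ are the sum and difference of the null vectors of $\alpha$ and $\beta$, and $\mathbb S$ is equivalent to their symmetrized product. For $\psi\ne0$, Lounesto's classes are therefore
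\begin{align*}
&(1)\ \ \sigma\neq0,\ \omega\ne0, &&(4)\ \ \beta=h\alpha,\ |h|\ne0,1,\\
&(2)\ \ \sigma\neq0,\ \omega=0, &&(5)\ \ \beta=h\alpha,\ |h|=1,\\
&(3)\ \ \sigma=0,\ \omega\ne0, &&(6)\ \ \alpha=0\ \text{or}\ \beta=0 .
\end{align*}
Classes (4)--(6), where $\Delta=0$, are the singular ones. Ringed quantities refer to a Heisenberg field $\mathring\psi$, encoded by $(a,b)$, and the same numbering is used for its classes.

The Dirac and Heisenberg equations are
\begin{equation}
i\gamma^\mu\pd_\mu\psi=m\psi,\qquad
i\gamma^\mu\pd_\mu\mathring\psi=2s(\mathring\sigma+i\mathring\omega\gamma^5)\mathring\psi ,
\end{equation}
with $s$ real. With $\D=i(\pd_t-\vec\tau\cdot\nabla)$ they read
\begin{align}
\D\alpha&=m\beta^c, &\D\beta&=m\alpha^c,\label{dirac}\\
\D a&=4s\mathring\Delta\, b^c, &\D b&=4s\mathring\Delta\, a^c.\label{heis}
\end{align}
We call a Dirac solution and a Heisenberg solution \emph{partners} if $\psi=e^F\mathring\psi_L+e^G\mathring\psi_R$ for smooth complex functions $F,G$. Equivalently,
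\begin{equation}\label{resc}
\alpha=e^Fa,\qquad \beta=e^{\bar G}b .
\end{equation}

At a single point, Eq.~(\ref{resc}) multiplies $\Delta$, or the ratio $h$, by an arbitrary nonzero number, and it preserves the vanishing of a chiral part. It thus mixes the classes exactly within the groups
\begin{equation}\label{orbits}
\{1,2,3\},\qquad\{4,5\},\qquad\{6\}.
\end{equation}
This already sharpens the tables of Ref.~\cite{ABR}, since their entry linking $6$ to $\mathring5$ cannot occur. Their classes $\mathring4^*,\mathring5^*,\mathring6^*$, which have $\mathring{\mathbb J}=0$, are all empty, because $\mathring J^0=\mathring\psi^\dagger\mathring\psi>0$.

It is convenient to use the null coordinates
\begin{equation}
p_1=\tfrac12(x_1+ix_2),\quad q_1=\tfrac12(t-x_3),\quad
p_2=-\tfrac12(t+x_3),\quad q_2=-\tfrac12(x_1-ix_2).
\end{equation}
In them $\Box=\pd_{p_1}\pd_{q_2}-\pd_{q_1}\pd_{p_2}$ and, for $j=1,2$,
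\begin{equation}\label{leib}
(\D\phi)_j=i(\pd_{q_j}\phi_1-\pd_{p_j}\phi_2),\qquad
(\D(h\phi))_j=h(\D\phi)_j+iV^\phi_jh,\qquad
V_j^\phi:=\phi_1\pd_{q_j}-\phi_2\pd_{p_j}.
\end{equation}
The superscript on $V_j$ is dropped when no confusion can arise.

\section{Classification of Heisenberg spinor fields}\label{III}

\subsection{The singular solutions}

By Eq.~(\ref{heis}), a singular Heisenberg field is precisely a pair of pointwise proportional solutions of the Weyl equation. Class $\mathring6$ consists of the Weyl solutions themselves. Otherwise $a=\phi$ and $b=h\phi$ near a generic point, and the equations to be solved are
\begin{equation}\label{sys}
\D\phi=0,\qquad V_1h=V_2h=0 .
\end{equation}
The Inomata condition $\pd_\mu\mathring\psi=(c_1\mathring J_\mu+c_2\mathring K_\mu\gamma^5)\mathring\psi$ forces the directions of $a$ and $b$ to be constant, so it detects very few of these solutions.

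As in the Kerr theorem, we assume real analyticity and extend the fields holomorphically in $(p_j,q_j)$. A point $x$ determines the line $\ell_x$ in twistor space $\mathbb{CP}^3\ni[Z_0:Z_1:Z_2:Z_3]$ given by $\pi_1\cdot Z=\pi_2\cdot Z=0$, where
\begin{equation}
\pi_1=(-p_1,-q_1,1,0),\qquad \pi_2=(-p_2,-q_2,0,1).
\end{equation}
In affine coordinates $Z=(1,\zeta,y_1,y_2)$, this line is $y_j=p_j+\zeta q_j$. Consider the following families, in which all the free data are holomorphic.

\medskip\noindent
\underline{Family R (rigid).} $\phi$ is any Weyl solution and $h$ is constant.

\medskip\noindent
\underline{Family K (Kerr surfaces).} Choose functions $T,k_1,k_2$ of $(\zeta,y_1,y_2)$ and put $y_j=p_j+\zeta q_j$. Let $\zeta(x)$ be a simple root of $T=0$, and set
\begin{equation}\label{famK}
a=\frac{k_1}{T'}\,(1,\zeta),\qquad b=\frac{k_2}{T'}\,(1,\zeta),\qquad T'=T_\zeta+q_1T_{y_1}+q_2T_{y_2}.
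\end{equation}

\noindent
\underline{Family C (cones).} Choose a curve $Z(w)$ in $\mathbb C^4$ and a function $\Phi(W,w)$, homogeneous of degree zero in $W\in\mathbb C^4$. Where $\eta\neq0$, set
\begin{equation}\label{famC}
\eta_1=-\pi_2\cdot Z,\qquad \eta_2=\pi_1\cdot Z,\qquad H(x,w)=\Phi(\eta_1\pi_1+\eta_2\pi_2,\,w).
\end{equation}

\noindent
\underline{Family Q (quadrics).} Choose a curve $B(w)$ of invertible symmetric $4\times4$ matrices. Put $M_{jk}=\pi_j\cdot B\pi_k$ and
\begin{equation}\label{famQ}
H(x,w)=\det M,\qquad\text{with}\quad \eta_1^2=M_{22},\quad \eta_2^2=M_{11},\quad \eta_1\eta_2=-M_{12}\quad\text{on } H=0 .
\end{equation}

In families C and Q, $h(x)$ is a simple root $w=h$ of $H(x,w)=0$, and $\eta$ is evaluated at $w=h(x)$. The spinor $\phi$ is then read off from
\begin{equation}\label{grad}
\pd_{p_j}h=\eta_j\phi_1,\qquad \pd_{q_j}h=\eta_j\phi_2,\qquad j=1,2 .
\end{equation}

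\begin{theorem}\label{main}
Each of the families R, K, C and Q consists of singular solutions of the Heisenberg equation. Conversely, let $\mathring\psi$ be a real-analytic singular solution on a connected open set, with $a\not\equiv0$ and $b\not\equiv0$. Rotate the axes so that $a_1\not\equiv0$. Then, near every point of an open dense subset, $\mathring\psi$ belongs to one of these families.
\end{theorem}

The proof rests on transferring the Weyl equation from $\phi$ to $\eta$.

\begin{lemma}\label{lem}
Suppose that Eq.~(\ref{grad}) holds with $\eta\ne0$. Then $V_jh=0$, and $\D\phi=0$ if and only if
\begin{equation}\label{tw}
V_1\eta_1=0,\qquad V_2\eta_2=0,\qquad V_1\eta_2+V_2\eta_1=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is immediate. Equality of mixed derivatives of $h$ gives $\pd_{q_k}(\eta_j\phi_1)=\pd_{p_j}(\eta_k\phi_2)$. Symmetrizing in $j,k$ yields
\[
\eta_j(\D\phi)_k+\eta_k(\D\phi)_j=-i(V_j\eta_k+V_k\eta_j).
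\]
As $\eta\neq0$, the left side vanishes for all $j,k$ only if $\D\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Where $\phi_1\neq0$, write $\phi=f(1,\zeta)$ and
\[
X_j=V_j/f=\pd_{q_j}-\zeta\pd_{p_j},\qquad y_j=p_j+\zeta q_j,\qquad
\vartheta_j=dp_j+\zeta dq_j=dy_j-q_jd\zeta .
\]
The forms $\vartheta_1,\vartheta_2$ span the annihilator of $X_1,X_2$, and the Weyl equation reads $X_jf=f\pd_{p_j}\zeta$. Whenever $\eta$ is defined, put $W=\eta_1\pi_1+\eta_2\pi_2$.

\medskip\noindent
\underline{The families are solutions.} This is clear for R. For K, differentiating $T=0$ gives $T'd\zeta=-\sum_jT_{y_j}\vartheta_j$. Hence the $X_j$ annihilate $\zeta,y_1,y_2$, and
\[
X_j(1/T')=-T_{y_j}/T'^2=(\pd_{p_j}\zeta)/T' .
\]
Both spinors in Eq.~(\ref{famK}) therefore solve the Weyl equation.

For C, fix $w$. The vector fields $\eta_2\pd_{p_1}-\eta_1\pd_{p_2}$ and $\eta_2\pd_{q_1}-\eta_1\pd_{q_2}$ send $W$ to $-Z_0W$ and $-Z_1W$, so they annihilate $H$. Thus $dh=-d_xH/H_w$ has the form (\ref{grad}).

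For Q, the adjugate of $M$ is $\eta\eta^T$ on $H=0$, and it is nonzero at a simple root. Therefore
\begin{equation}\label{dH}
d_xH=2\sum_j\eta_j\,d\pi_j\cdot BW ,
\end{equation}
and Eq.~(\ref{grad}) holds with $\phi=2((BW)_0,(BW)_1)/H_w$.

In both cases $V_jh=0$ and $V_j\pi_k=\delta_{jk}\nu$, where $\nu=(\phi_2,-\phi_1,0,0)$. For C this gives $V_1\eta_1=V_2\eta_2=0$ and $V_1\eta_2=\nu\cdot Z=-V_2\eta_1$. For Q it gives
\[
V_1(\eta_1^2)=V_2(\eta_2^2)=0,\qquad \tfrac12V_1(\eta_2^2)=\nu\cdot B\pi_1=-V_2(\eta_1\eta_2),
\]
together with the same relations with the labels exchanged. These imply Eq.~(\ref{tw}), and Lemma~\ref{lem} applies.

\medskip\noindent
\underline{The converse without shear.} Let $(\phi,h)$ solve Eq.~(\ref{sys}), and suppose $X_1\zeta\equiv X_2\zeta\equiv0$. This is the condition for a shear-free null geodesic congruence. The map $x\mapsto(\zeta,y_1,y_2)$ is then constant along the $X_j$. It has rank two, because the $\vartheta_j$ are independent. Its image is a surface $T=0$ with $dT\ne0$, and the relation $T'd\zeta=-\sum_jT_{y_j}\vartheta_j$ forces $T'\neq0$. The functions $fT'$ and $hfT'$ are annihilated by the $X_j$, so they are functions on this surface. This is family K.

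\medskip\noindent
\underline{The converse in the remaining case.} If $h$ is constant, we are in R. Otherwise we work near a point where $f\neq0$, $dh\ne0$ and $d\zeta\wedge\vartheta_1\wedge\vartheta_2\ne0$. The bracket
\[
[X_1,X_2]=(X_2\zeta)\pd_{p_1}-(X_1\zeta)\pd_{p_2}
\]
is independent of $X_1,X_2$, so these three fields span $\ker dh$. Consequently,
\begin{equation}\label{first}
V_1g=V_2g=0\quad\Longrightarrow\quad g=g(h).
\end{equation}

Since $X_jh=0$, we may write $dh=f(\eta_1\vartheta_1+\eta_2\vartheta_2)$, which is Eq.~(\ref{grad}). Hence Eq.~(\ref{tw}) holds. Exchanging the labels $j=1,2$ preserves both the holomorphic problem and the families, so we may assume $\eta_2\ne0$.

Put $y=y_1$ and $r=q_1$. The differentials of $\zeta,y,h$ are independent, and $dy_2$ lies in their span. Thus $y_2=Y(\zeta,y,h)$. Comparing with the expression for $dh$ gives
\begin{equation}\label{coord}
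\eta_1=-Y_y\eta_2,\qquad q_2=Y_\zeta+rY_y,\qquad p_1=y-\zeta r,\qquad p_2=Y-\zeta q_2 .
\end{equation}
It follows that $(\zeta,y,h,r)$ are local coordinates, and that $\ell_x$ is tangent to the surface $\Sigma_h=\{y_2=Y(\zeta,y,h)\}$. Define
\[
L=\pd_\zeta+r\pd_y,\qquad A=Y_{\zeta\zeta}+2rY_{\zeta y}+r^2Y_{yy}.
\]
Applying $L$ and $\pd_r$ to $p_j$ and $q_j$ yields
\[
L=AX_2,\qquad \pd_r=X_1+Y_yX_2 .
\]
In particular $A\neq0$. The last two equations in (\ref{tw}) now become
\[
L\eta_2=0,\qquad \pd_r\eta_2=\frac{LY_y}{A}\,\eta_2=\frac{\pd_rA}{2A}\,\eta_2 .
\]
They integrate to
\begin{equation}\label{key}
\eta_2=E(p_1,q_1,h),\qquad E^2=N(\zeta,y,h)\,A,\qquad N\neq0 .
\end{equation}
Because $A$ is quadratic in $r$, we have $(\pd_{q_1}-\zeta\pd_{p_1})^3E^2=0$. This holds for an open set of $\zeta$ at each fixed $(p_1,q_1,h)$. Hence $E^2$ is a polynomial of degree at most two in $(p_1,q_1)$. Two possibilities arise.

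\medskip\noindent
\underline{Degenerate Hessian.} Suppose $Y_{\zeta\zeta}Y_{yy}-Y_{\zeta y}^2\equiv0$. Then $A$ is the square of an affine function of $r$, and the preceding argument shows that $E$ itself is affine:
\[
\eta_2=Z_2(h)-p_1Z_0(h)-q_1Z_1(h).
\]
By Eq.~(\ref{tw}), both $V_1$ and $V_2$ annihilate $\eta_1-p_2Z_0-q_2Z_1$. By Eq.~(\ref{first}), this expression is a function of $h$, which we call $-Z_3(h)$. So $\eta$ is given by Eq.~(\ref{famC}), and $W\cdot Z(h)=0$.

Eq.~(\ref{coord}) also gives
\[
W/\eta_2=(\zeta Y_\zeta+yY_y-Y,\,-Y_\zeta,\,-Y_y,\,1),
\]
which is the tangent plane of $\Sigma_h$. The Hessian has rank one, since $A\neq0$. For each $h$, the point $[W]$ therefore traces a curve in the projective plane $W\cdot Z(h)=0$. Let $\Phi(W,h)=0$ define these curves, with nonzero differential along that plane.

Then $H(x,h(x))=0$. At fixed $w$, the map $x\mapsto[W]$ sends $\ell_x$ to the plane joining it to $Z(w)$, and it is a submersion. Thus $d_xH\ne0$, and $d_xH+H_wdh=0$ shows that the root is simple. This is family C, and the surfaces $\Sigma_h$ are cones with vertices $Z(h)$.

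\medskip\noindent
\underline{Non-degenerate Hessian.} Otherwise we may assume that the Hessian is invertible. Fix $h$. By Eq.~(\ref{key}), the quadratic form $N\,{\rm Hess}\,Y$ takes the value $\dot\zeta^2E^2(p_1,q_1,h)$ on the velocity of a uniform motion along $y=p_1+q_1\zeta$. It is therefore constant along every uniform straight motion in the $(\zeta,y)$ plane, the case $\dot\zeta=0$ following by continuity.

Hence a straight line that starts in a null direction of the Hessian remains null, and $Y$ is affine along it. So $\Sigma_h$ is doubly ruled and not developable. Three nearby rulings of one system are pairwise skew. They lie on a unique quadric, which is smooth and depends holomorphically on $h$. The rulings of the other system meet all three, so $\Sigma_h$ lies on this quadric.

Let $B(h)$ be the inverse of the matrix of the quadric. Since $\ell_x$ is tangent to it, $\det M=0$. Since $A\neq0$, the line $\ell_x$ is not a ruling, and so $M\ne0$. Let $\eta'$ and $W'$ be built from $B$ as in Eq.~(\ref{famQ}). The nonzero vector $BW'$ satisfies $\pi_j\cdot BW'=(M\eta')_j=0$, so its first two components cannot both vanish. By Eq.~(\ref{dH}), $d_xH\neq0$, and the root $h$ is again simple.

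Family Q thus supplies a Weyl solution $\phi'$ with the same $h$, and Eq.~(\ref{grad}) gives $\phi=\lambda\phi'$. Eqs.~(\ref{leib}) and (\ref{first}) imply $\lambda=\lambda(h)$. Replacing $B$ by $B/\lambda^2$ turns $\phi'$ into $\phi$.
\end{proof}

Both C and Q contain fields outside R and K. An example in C is
\begin{equation}\label{exC}
\phi=(1,\,x_3-t),\qquad h=p_1-q_1^2 .
\end{equation}
Here $Z=(0,0,0,-1)$ and $X_1\zeta=-2$, and the flow lines of the current are not even geodesics. An example in Q is the cylindrical wave
\begin{equation}\label{exQ}
\phi=\big((x_1+ix_2)^{-1/2},\,-(x_1-ix_2)^{-1/2}\big),\qquad h=t-\sqrt{x_1^2+x_2^2},
\end{equation}
whose quadrics are $y_1=\zeta(y_2+h)$. Table~\ref{t1} collects the result.

\begin{table}[h]
\begin{tabular}{|c|c|c|}\hline
Family & Free data & Twistor image of a level set of $h$\\\hline
R & a Weyl solution and a constant & ($h$ is constant)\\
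K & three functions of two variables & a curve on the Kerr surface\\
C & a curve of vertices and a function of two variables & a cone\\
Q & ten functions of one variable & a smooth quadric\\\hline
\end{tabular}
\caption{Singular Heisenberg fields. The row C refers to fields outside K.}\label{t1}
\end{table}

Theorem~\ref{main} also settles the analytic singular correspondence for $m=0$. By Eq.~(\ref{leib}), the rescaling (\ref{resc}) gives a massless Dirac field exactly when $V_jF=V_j\bar G=0$. In K, this means that $F$ and $\bar G$ are arbitrary holomorphic functions on the Kerr surface. In C and Q, outside K, they are arbitrary holomorphic functions of $h$. A field in R admits a nonconstant $F$ only if $(\phi,F\phi)$ belongs to K, C or Q.

\subsection{Interplay with massive Dirac fields}

From here on $m>0$.

\begin{theorem}\label{table}
A Dirac field of class $i$ and a Heisenberg field of class $\mathring\jmath$ can be partners on an open set if and only if $i,j\in\{1,2,3\}$ or $i,j\in\{4,5\}$. Each of these thirteen pairs occurs on the whole of Minkowski spacetime. Each of the families R, K, C and Q contains fields with a massive partner.
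\end{theorem}

\begin{proof}
The pairs are restricted by (\ref{orbits}). Class 6 is excluded because, by Eq.~(\ref{dirac}), if one of $\alpha,\beta$ vanishes on an open set then so does the other.

\medskip\noindent
\underline{Regular classes.} For real constants $\theta,\theta'$, put $u=e^{-imt\cos\theta+mx_3\sin\theta}$ and
\[
\alpha=(e^{i\theta}u,0),\quad \beta=(0,\bar u),\qquad a=(e^{i\theta'-4ist},0),\quad b=(0,e^{4ist}).
\]
These solve Eqs.~(\ref{dirac}) and (\ref{heis}), and they are related by Eq.~(\ref{resc}). Since $\Delta=e^{i\theta}|u|^2$ and $\mathring\Delta=e^{i\theta'}$, all nine pairs occur.

\medskip\noindent
\underline{Singular classes.} Let $\phi=(1,0)$ or $\phi=(1,x_3-t)$. Eq.~(\ref{leib}) gives $\D(g\phi)=-g'\phi^c$ for any $g=g(x_2)$. Hence
\[
\alpha=(e^{-mx_2}+\lambda e^{mx_2})\phi,\qquad \beta=(e^{-mx_2}-\bar\lambda e^{mx_2})\phi
\]
solves Eq.~(\ref{dirac}), and $|\alpha|^2-|\beta|^2=4\,{\rm Re}\,\lambda\,|\phi|^2$. This field is of class 5 for $\lambda=0$ and of class 4 for $\lambda=1+i$. In both cases it is a partner of $(\phi,\kappa\phi)$ for every constant $\kappa\ne0$, which gives the four pairs and family R.

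Replacing $\kappa$ by $e^{p_1}$ for the first choice of $\phi$, or by $e^{p_1-q_1^2}$ for the second, gives families K and C. For Q, take the cylindrical wave (\ref{exQ}) where $h\neq0$. It obeys $\D(g\phi)=ig'\phi^c$ for $g=g(x_3)$, so $\alpha=\beta=(1-i)e^{mx_3}\phi$ is a partner.
\end{proof}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
Dirac class & $1$, $2$ or $3$ & $4$ or $5$ & $6$\\\hline
Heisenberg partners & $\mathring1,\ \mathring2,\ \mathring3$ & $\mathring4,\ \mathring5$ & none\\\hline
\end{tabular}
\caption{Correspondence between classes of solutions for $m>0$. Every entry occurs.}\label{t2}
\end{table}

Although every entry of Table~\ref{t2} occurs, Dirac fields with partners are exceptional. By a \emph{wave packet} we mean a Dirac solution with initial data in the Schwartz space. The next two results require only smoothness of the Heisenberg field, with no analyticity or growth condition.

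\begin{theorem}\label{generic}
For given $m>0$ and $s$, there is a nonzero real polynomial $\mathcal P$ in $\psi$ and its spatial derivatives of order at most eight with the following property. If a smooth Dirac field has a Heisenberg partner near a point, then $\mathcal P=0$ at that point. Consequently, for a dense $G_\delta$ set of initial data, the wave packet has no partner on any open set.
\end{theorem}

Singular wave packets, such as the Majorana ones, are not generic and need a separate argument. For them there is no exception.

\begin{theorem}\label{packet}
No nonzero massive wave packet has a singular Heisenberg partner on a half-space $t>t_0$.
\end{theorem}

The proofs are given in Appendices~\ref{A} and \ref{B}.

\section{Conclusions}\label{IV}

We have replaced the pointwise list of singular Heisenberg classes by the general local solution of the Heisenberg equation in those classes. Once the ratio of the chiral parts varies, the field is generated by a Kerr surface, a family of cones or a family of quadrics. The last two cases contain shearing and non-geodesic fields, which lie beyond both the Inomata ansatz and the Kerr theorem.

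For massive fields, the search proposed in Ref.~\cite{ABR} succeeds in classes 1--5 and fails in class 6. However, the representation of Dirac fields by Heisenberg fields cannot be made general, even if the Inomata condition is dropped. It misses generic wave packets everywhere, and it misses every singular wave packet at late times.

Some questions are not settled here. Theorem~\ref{main} does not cover non-analytic fields. We have not listed all the local Heisenberg fields that possess a massive partner, and the polynomial $\mathcal P$ is shown to exist but is not computed.

\appendix

\section{Generic Dirac fields}\label{A}

We prove Theorem~\ref{generic} by counting Taylor coefficients. Put $\Gamma=\bar G$, $\rho_1=e^{-2{\rm Re}F}$ and $\rho_2=e^{-2{\rm Re}\Gamma}$. Given Eq.~(\ref{dirac}), the Heisenberg equation for $(e^{-F}\alpha,e^{-\Gamma}\beta)$ is
\begin{equation}\label{FG}
iV^\alpha_jF=(m-4s\rho_2\Delta)\beta^c_j,\qquad iV_j^\beta\Gamma=(m-4s\rho_1\Delta)\alpha_j^c .
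\end{equation}

Consider the following data at the origin: the $k$-jet of $(\alpha,\beta)$, the numbers $\rho_1,\rho_2>0$, and the derivatives of $F,\Gamma$ of orders $1,\dots,k+1$. Let $\mathcal E_k$ be the set of data with $\omega\ne0$ that satisfy Eq.~(\ref{dirac}) through order $k-1$ and Eq.~(\ref{FG}) through order $k$. This set is semialgebraic, and $\dim\mathcal E_0\le 8+2+16=26$.

For $k\geq1$, two points in a fibre of $\mathcal E_k\to\mathcal E_{k-1}$ differ by homogeneous polynomials $\dot\alpha,\dot\beta$ of degree $k$ and $\dot F,\dot\Gamma$ of degree $k+1$. They satisfy $\D\dot\alpha=\D\dot\beta=0$ and
\begin{align}
iV_j^\alpha\dot F+iV_j^{\dot\alpha}F&=-4s\rho_2\dot\Delta\,\beta_j^c+(m-4s\rho_2\Delta)\dot\beta^c_j,\label{S1}\\
iV_j^\beta\dot\Gamma+iV_j^{\dot\beta}\Gamma&=-4s\rho_1\dot\Delta\,\alpha_j^c+(m-4s\rho_1\Delta)\dot\alpha^c_j,\label{S2}
\end{align}
where all undotted quantities are frozen at the origin.

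By a Lorentz transformation we may take $\alpha=(\Delta,0)$ and $\beta=(0,1)$ there. Then $\dot\Delta=\dot\alpha_1+\Delta\dot\beta_2$, and Eq.~(\ref{FG}) gives
\[
F_{q_2}=\Gamma_{p_1}=0,\qquad iF_{q_1}=m/\Delta-4s\rho_2,\qquad i\Gamma_{p_2}=(m-4s\rho_1\Delta)\bar\Delta .
\]
Form the combinations $\pd_{q_2}(\ref{S1})_1-\pd_{q_1}(\ref{S1})_2$ and $\pd_{p_2}(\ref{S2})_1-\pd_{p_1}(\ref{S2})_2$. The terms in $\dot F,\dot\Gamma$ cancel, and those in $\dot\beta^c,\dot\alpha^c$ vanish by the conjugate Weyl equation. Using the Weyl equation once more leaves
\begin{align}
\mathcal A\dot\alpha_2&=-4s\rho_2\Delta\,\pd_{q_2}\dot\beta_2,&
\mathcal A&=(m/\Delta)\pd_{p_2}-iF_{p_1}\pd_{q_2}+iF_{p_2}\pd_{q_1},\label{AA}\\
\mathcal B\dot\beta_1&=-4s\rho_1\bar\Delta\,\pd_{p_1}\dot\alpha_1,&
\mathcal B&=m\bar\Delta\,\pd_{q_1}-i\Gamma_{q_2}\pd_{p_1}+i\Gamma_{q_1}\pd_{p_2}.\label{BB}
\end{align}
Applying $\pd_{q_1}$ to Eq.~(\ref{BB}) gives $\pd_{p_1}(\mathcal B\dot\beta_2+4s\rho_1\bar\Delta\pd_{p_1}\dot\alpha_2)=0$. Together with Eq.~(\ref{AA}), this shows that $\dot\alpha_2$ and $\dot\beta_2$ are annihilated by
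\[
\mathcal C=\pd_{p_1}(\mathcal A\mathcal B-\Lambda\pd_{p_1}\pd_{q_2}),\qquad \Lambda=16s^2\rho_1\rho_2|\Delta|^2\geq0 .
\]
They are also annihilated by $\Box$.

We claim that $\Box$ does not divide $\mathcal C$. Otherwise $\mathcal{AB}=\Lambda\pd_{p_1}\pd_{q_2}+\kappa\Box$ for some constant $\kappa$. A product of two linear forms has rank at most two, so $\kappa=0$ or $\kappa=-\Lambda$. The first option is impossible, since $\mathcal B\ne0$ and $\mathcal A$ contains $\pd_{p_2}$. The second gives $\mathcal{AB}=\Lambda\pd_{q_1}\pd_{p_2}$, whence $m^2\bar\Delta/\Delta=\Lambda\ge0$. Then $\Delta$ is real, contradicting $\omega\ne0$.

The polynomial ring modulo $\Box$ is an integral domain, of dimension $(k+1)^2$ in degree $k$. By duality, the polynomials of degree $k$ annihilated by $\Box$ and $\mathcal C$ form a space of complex dimension $(k+1)^2-(k-2)^2$ for $k\ge3$, and $(k+1)^2$ for $k=1,2$. In all cases this is at most $6k$.

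Given $\dot\alpha_2$ and $\dot\beta_2$, the Weyl equation fixes $\dot\alpha_1$ and $\dot\beta_1$ up to polynomials in $p_1,p_2$, which adds $k+1$ complex dimensions for each. Eqs.~(\ref{S1}) and (\ref{S2}) then fix $\dot F$ and $\dot\Gamma$ up to polynomials in two variables, which adds $k+2$ for each. Every fibre therefore has real dimension at most $32k+12$, and
\[
\dim\mathcal E_8\le26+\sum_{k=1}^8(32k+12)=1274<1320=8\binom{11}{3}.
\]
The right side is the real dimension of the space of spatial 8-jets of $\psi$. The image of $\mathcal E_8$ in that space is semialgebraic and of smaller dimension, so it lies in the zero set of a nonzero polynomial $\mathcal P_0$ \cite{BCR}. We take $\mathcal P=\omega\mathcal P_0$.

Finally, the Dirac evolution is an automorphism of the Schwartz space. The map from initial data to the spatial 8-jet at a given spacetime point is thus continuous, linear and onto. The data with $\mathcal P\ne0$ at that point form an open dense set. Intersecting over all rational points and using Baire's theorem completes the proof. \qed

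\section{Singular wave packets}\label{B}

We prove Theorem~\ref{packet}. Suppose that $(a,b)$ is a singular partner of $(\alpha,\beta)$ for $t>t_0$. The fields $\alpha+\beta$ and $i(\alpha-\beta)$ solve the Majorana equation $\D\chi=m\chi^c$. Let $\chi$ be one of them that does not vanish identically.

Where $\chi\ne0$, both $a$ and $b$ are Weyl solutions of the form $g\chi$ with $g$ smooth, and they do not vanish simultaneously. By Eq.~(\ref{leib}), each such $g$ obeys
\[
\mathcal L_jg=0,\qquad \mathcal L_j=V_j^\chi-im\chi_j^c .
\]
It is therefore annihilated by the five first-order operators
\begin{equation}\label{five}
\mathcal L_1,\quad \mathcal L_2,\quad \mathcal L_3=[\mathcal L_1,\mathcal L_2],\quad [\mathcal L_1,\mathcal L_3],\quad[\mathcal L_2,\mathcal L_3].
\end{equation}
Wherever their vector parts span $\mathbb C^4$, solving these linear equations by least squares gives $dg=g\,\Omega$. Here $\Omega$ is a continuous function of the 2-jet of $\chi$, and $\chi$ may first be multiplied by any positive constant.

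\medskip\noindent
\underline{Plane waves.} Consider a nonzero Majorana solution $e^{-iP\cdot x}\xi+e^{iP\cdot x}\xi'$ with $P^2=m^2$. Up to a Lorentz transformation and a positive factor, it equals $(\varepsilon^{-1},\varepsilon)$, where $\varepsilon=e^{imt}$. Then $V_j=\varepsilon^{-1}\pd_{q_j}-\varepsilon\pd_{p_j}$, and the fields $N_j=\varepsilon^{-1}\pd_{q_j}+\varepsilon\pd_{p_j}$ complete these to a basis. One finds
\[
V_3:=[V_1,V_2]=im(\varepsilon N_1-\varepsilon^{-1}N_2),\qquad
[V_1,V_3]\equiv-m^2(3N_1+\varepsilon^{-2}N_2)\pmod{V_1,V_2}.
\]
These two combinations of $N_1,N_2$ are independent, so the vector parts of (\ref{five}) span at every point.

Moreover, $e^{-imx_3}(\varepsilon^{-1},\varepsilon)$ solves the Weyl equation, so $\Omega=-im\,dx_3$. For a general plane wave it follows that $\Omega=-im\,n$, where $n$ is a constant real unit spacelike covector with $n\cdot P=0$.

\medskip\noindent
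\underline{Late times.} The packet $\chi$ is a superposition of such plane waves with Schwartz amplitudes. Choose a closed ball $\mathcal V$ of velocities $v$, with $|v|<1$, on which the corresponding waves $\chi_v$ are nonzero.

Apply stationary phase \cite{Hor} to $\chi$ and to its derivatives. The two frequency parts acquire opposite phases and a common positive factor $C(v)t^{-3/2}$. Opposite phases amount to a translation of $\chi_v$. Hence, uniformly on $\mathcal V$, the 2-jet of $\chi$ at $(t,tv)$, multiplied by $t^{3/2}$, differs by $O(1/t)$ from the 2-jet of $C(v)\chi_v$ at some point. These limiting jets form a compact set.

For large $t_1$, therefore, $\chi\neq0$ on the convex region $\{(t,tv):t>t_1,\ v\in\mathcal V\}$, and there
\[
dg=g\,\big(-im\,n(v)+o(1)\big)
\]
uniformly as $t\to\infty$. The covector $n(v)$ is continuous and spacelike, and it annihilates $(1,v)$. Choose $g$ from $a$ or $b$ so that it is nonzero at one point of this region. By Gronwall's inequality it vanishes nowhere in the region, and $\log g$ is well defined.

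Integrating along the rays gives $\log g(t,tv)=o(t)$, uniformly on $\mathcal V$. Integrating at fixed time along a segment in $\mathcal V$ gives instead
\[
\log g(t,tv')-\log g(t,tv)=-imt\int_v^{v'}n_i\,dv^i+o(t).
\]
The spatial part of $n$ is nonzero, so the integral is nonzero for a suitable short segment. This is a contradiction. \qed

\end{document}
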